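\documentclass{article}

\usepackage{amsmath,amssymb,latexsym}

\title{Darboux coverings and the optimal degree bound\\ for Liouvillian solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\proof}{\noindent{\bf Proof. }}
\newcommand{\qed}{\hfill $\Box$\medskip}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cQ}{\mathcal{Q}}

\numberwithin{equation}{section}

\begin{document}

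\maketitle

\begin{abstract}
By a theorem of Singer, a linear differential equation of order $n$ with a
non-zero Liouvillian solution has a solution whose logarithmic derivative is
algebraic, of degree bounded in terms of $n$. In geometric terms, the equation
has a {\em Darboux covering} of bounded degree. The optimal bound has been
known for a few small orders, and the general estimates have been of factorial
size. This article determines the optimal bound for all sufficiently large $n$.
It equals $2^k(2+1)(2^2+1)\cdots(2^k+1)$, where $k=\lfloor\log_2n\rfloor$.
The extremal equations come from the Clifford groups, a series that starts
with the octahedral group.
\end{abstract}

\section{Introduction} \label{intro}

Liouvillian solutions of linear differential equations have a large
literature; see for instance \cite{Sin81,Kov86,Ulm92,SU93,HRUW99,Cor01,PS03}.
The general algorithms for finding them rest on a degree bound. The aim of this
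article is to find the best possible bound for equations of high order.

Let $K$ be a differential field with the field of constants $\CC$, and consider
an equation
\begin{equation} \label{ode}
L(y)=y^{(n)}+a_{n-1}\,y^{(n-1)}+\ldots+a_1\,y'+a_0\,y=0,\qquad a_i\in K.
\end{equation}
A solution is {\em Liouvillian} if it can be reached from $K$ by successive
algebraic extensions, integrals and exponentials of integrals. Suppose that
there is a non-zero Liouvillian solution. Singer \cite{Sin81} proved that
(\ref{ode}) then has a solution $y\neq0$ such that $u=y'/y$ is algebraic over
$K$, of degree bounded by a function of $n$. Let $\delta(L)$ denote the least
degree of such a $u$. Let $I(n)$ be the maximum of $\delta(L)$ over all $K$ and
all equations of order $n$ with a non-zero Liouvillian solution. The problem of
finding $I(n)$ goes back to Singer's article. The following is known.
\begin{itemize}
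\item $I(2)=12$. The tetrahedral, octahedral and icosahedral groups give
$\delta(L)=4$, $6$ and $12$, respectively \cite{Kov86}.
\item $I(3)=36$, by Singer and Ulmer \cite{SU93}.
\item The orders $4$ and $5$ were treated by Cormier \cite{Cor01}. In
particular, $I(4)=120$.
\item For general $n$, the bounds come from Jordan's theorem that a finite
subgroup of $\GL_n(\CC)$ has an abelian normal subgroup of bounded index. See
\cite{Sin81,Ulm92,PS03}, and \cite{Llo14} for refinements. Collins
\cite{Col07} showed that the optimal index in Jordan's theorem is $(n+1)!$ for
$n\ge71$.
\end{itemize}
The results for small orders use complete lists of primitive linear groups,
which are not available in general. As far as we know, all previous general
bounds grow like $n^{(1+o(1))n}$ or faster. A bound on the index of an abelian
subgroup cannot do better, because the abelian subgroups of
$S_{n+1}\subset\GL_n(\CC)$ have order at most $3^{(n+1)/3}$.

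Our starting point is the work of Vid\=unas \cite{Vid} on algebraic Gauss
hypergeometric functions. If $K$ is the function field of a curve, then $K(u)$
is the function field of a covering curve, which he calls a {\em Darboux curve}.
He pulls the equation back along a {\em Darboux covering} of the least possible
degree, so that the monodromy fixes a line and a solution becomes a radical
function. Thus $\delta(L)$ is the minimal degree of a Darboux covering. The
covering is far smaller than the one which trivializes the projective monodromy.

We apply this idea repeatedly. We build a tower of coverings, on each of which
the pulled-back equation acquires a right factor of smaller order, and we
compare the degree of each step with the drop of the order. A step that divides
the order by $b$ needs degree at most $b^{\,0.45\log_2b+O(1)}$, with one
exception. The exception is a normal subgroup of Heisenberg type for the prime
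$2$, where $0.45$ has to be replaced by $1/2$. This single case decides the
value of $I(n)$ for large $n$.

The results are stated in \S\ref{formulas}. The tower of coverings and the upper
bound are given in \S\ref{coverings}. That section uses the classification of
finite simple groups, through the usual reduction of linear groups to primitive
ones as in \cite{Ulm92,Col07}. In \S\ref{clifford} we compute the shortest orbit
of the Clifford group, which gives the matching lower bound without the
classification. Appendix \S\ref{appendix} states the standard facts that we
use. All logarithms are to the base $2$.

\section{Degree formulas} \label{formulas}

For an integer $k\ge0$, set
\begin{equation} \label{sigma}
\sigma(k)=2^k\prod_{i=1}^k\,(2^i+1).
\end{equation}
The first values for $k\ge1$ are $6$, $60$, $1080$, $36720$, $2423520$. We have
\begin{equation} \label{sigmasize}
\sigma(k)=2^{k(k+3)/2}\prod_{i=1}^k\,(1+2^{-i})<2.39\cdot2^{k(k+3)/2},
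\qquad \sigma(i)\,\sigma(j)\le\sigma(i+j).
\end{equation}

\subsection{The optimal bound}

\begin{theorem} \label{main}
There is an absolute constant $n_0$ such that
\[
I(n)=\sigma\big(\lfloor\log n\rfloor\big)\qquad\mbox{for all }n\ge n_0.
\]
For every $n\ge32$ there is a Fuchsian equation of order $n$ over $\CC(x)$ with
$\delta(L)=\sigma(\lfloor\log n\rfloor)$. If $n$ is a power of $2$, it can be
chosen irreducible, with only algebraic solutions.
\end{theorem}
In particular, $I(n)=n^{\frac12\log n+O(1)}$. The constant $n_0$ is effective,
but our proof makes it very large, and we do not determine $I(n)$ for $n<n_0$.
Some restriction on $n$ is necessary, as $I(2)$, $I(3)$, $I(4)$ show.

An algebraic $u$ of degree $m$ corresponds to a semi-invariant of degree $m$ of
the Galois group that is a product of linear forms; see \cite{SU93,HRUW99}. With
Theorem \ref{main}, the spaces of forms to be searched have dimension
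$2^{O(n\log^2n)}$, where a factorial bound gives $2^{O(n^2\log n)}$. The
condition of splitting into linear forms matters. Tiep \cite{Tie16} proved that
a finite subgroup of $\GL_n(\CC)$ always has some semi-invariant of degree
$O(n)$.

\subsection{The extremal equations} \label{extremal}

Let $F=\FF_2^k$, and let $V_k$ be the space of complex functions on $F$. The
operators
\begin{equation} \label{pauli}
(X_a\psi)(x)=\psi(x+a),\qquad (Z_c\,\psi)(x)=(-1)^{c\cdot x}\,\psi(x),
\qquad a,c\in F,
\end{equation}
generate a subgroup $H_k\cong(\ZZ/2\ZZ)^{2k}$ of $\PGL(V_k)$. Its normalizer
$\Gamma_k$ in $\PGL(V_k)$ is the projective {\em Clifford group}. It is finite,
with $\Gamma_k/H_k\cong\Sp_{2k}(2)$; see \cite{NRS01}. A {\em stabilizer line}
is a line in $V_k$ that is fixed by a subgroup of $H_k$ of order $2^k$. These
lines form one $\Gamma_k$-orbit of length $\sigma(k)$, as recalled in
\S\ref{heisenberg}. The group $\Gamma_1$ is octahedral. Its $6$ stabilizer
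lines give the Darboux coverings of degree $6$ in \cite{Vid}.

\begin{theorem} \label{orbits}
Let $k=\lfloor\log n\rfloor$.
\begin{enumerate}
\item[(i)] If $n\ge n_0$, every finite subgroup of $\PGL_n(\CC)$ has an orbit
of at most $\sigma(k)$ points in $\PP^{n-1}$.
\item[(ii)] If $k\ge5$, the stabilizer lines form the unique shortest orbit of
$\Gamma_k$ in $\PP(V_k)$.
\end{enumerate}
\end{theorem}
No other kind of equation comes close to the bound.
\begin{theorem} \label{gap}
Let $n\ge n_0$ and $k=\lfloor\log n\rfloor$. Suppose that $(\ref{ode})$ has a
non-zero Liouvillian solution, and that $\delta(L)>2^{-k/21}\,\sigma(k)$. Then
$L$ has a right factor of order $2^k$ over $K$ whose projective Galois group is
conjugate to a group between $H_k$ and $\Gamma_k$.
\end{theorem}

\section{Darboux coverings} \label{coverings}

Let $V$ be the solution space of (\ref{ode}), and let $G\subset\GL(V)$ be the
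differential Galois group. For a subspace $V'\subset V$, let $|G\cdot V'|$
denote the number of its images under $G$.
\begin{definition} \rm
A {\em partial Darboux covering} of order $r$ is the finite extension of $K$
fixed by the stabilizer of an $r$-dimensional subspace $V'\subset V$ with
$|G\cdot V'|<\infty$.
\end{definition}
The degree of this extension is $|G\cdot V'|$. The pulled-back equation has a
right factor with the solution space $V'$. For $r=1$ we get the Darboux
coverings of \cite{Vid}, and
\begin{equation} \label{delta}
\delta(L)=\min\,\{\,|G\cdot\ell|\;:\;\ell\subset V\mbox{ a line}\,\};
\end{equation}
see Appendix \ref{galois}. So we work with orbits of subspaces. They depend
only on the image of the group in $\PGL(V)$.

\subsection{Basic properties}

Partial coverings can be stacked. If $V''\subset V'$, and $G'$ is the
stabilizer of $V'$, then
\begin{equation} \label{stack}
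|G\cdot V''|\le|G\cdot V'|\;|G'\cdot V''|.
\end{equation}
For a finite group $G\subset\PGL(V)$, its preimage $\widetilde G$ in $\SL(V)$
is finite. We call $G$ irreducible or primitive if $\widetilde G$ is so.

\begin{lemma} \label{sylow}
Let $G\subset\PGL(V)$ be finite, and let $U$ be a nilpotent subgroup. Then there
is a line $\ell$ with $|G\cdot\ell|\le[G:U]\,\dim V$.
\end{lemma}
\proof The group $\widetilde U$ is nilpotent, so its irreducible representations
are monomial. Hence $|U\cdot\ell|\le\dim V$ for some line $\ell$. \qed

\subsection{Darboux coverings for Heisenberg groups} \label{heisenberg}

By a {\em Heisenberg group} we mean an irreducible subgroup $N\subset\PGL(W)$
that is elementary abelian of exponent $p$. An example is $H_k$. The next lemma
is well known.

\begin{lemma} \label{heis}
Let $N\subset\PGL(W)$ be a Heisenberg group. Then $\dim W=p^j$ for some $j$,
and the normalizer of $N$ permutes a set of
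\[
\sigma_p(j)=p^j\prod_{i=1}^j\,(p^i+1)
\]
lines in $W$. If $p$ is odd and $\beta=\log\dim W$, then
$\log\sigma_p(j)\le\frac9{20}\beta^2+3\beta$.
\end{lemma}
\proof Commutators of lifts define an alternating pairing on $N$, with values in
the $p$th roots of unity. It is non-degenerate by Schur's lemma, so
$|N|=p^{2j}$. Lifts of the elements of $N$ span $\End(W)$ by irreducibility.
They are linearly independent, since $N$ acts on them by conjugation through
distinct characters. Hence $\dim W=p^j$.

There are $\prod_{i=1}^j(p^i+1)$ Lagrangian subgroups in $N$. The lifts of the
elements of one of them span a commutative semisimple algebra of dimension
$p^j$, which has exactly $p^j$ eigenlines. The stabilizer in $N$ of any line is
isotropic, so distinct Lagrangian subgroups have no common eigenline. The
normalizer preserves the pairing, and so permutes all these lines. Finally,
\[
\log\sigma_p(j)\le j\log p+\sum_{i=1}^j(i\log p+1)
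=\frac{\beta^2}{2\log p}+\frac32\,\beta+j,
\]
and $1/(2\log3)<9/20$. \qed

For $N=H_k$ these are the $\sigma_2(k)=\sigma(k)$ stabilizer lines. They form
one orbit of $\Gamma_k$. Indeed, $\Sp_{2k}(2)$ is transitive on the Lagrangian
subgroups, and $H_k$ is transitive on the eigenlines of each by irreducibility.

\subsection{Darboux coverings for simple groups}

\begin{lemma} \label{simple}
There is an absolute constant $c_0>0$ with the following property. Let
$T\subset\PGL(W)$ be an irreducible non-abelian finite simple group. Then there
are a number $b\ge2$ and a subspace $W'\neq0$ with $\dim W'\le\dim W/b$ and
\begin{equation} \label{simplebound}
\log\big(\,|\Out\,T|\;|T\cdot W'|\,\big)\le\tfrac9{20}\,\beta^2+c_0\,\beta,
\qquad \beta=\log b.
\end{equation}
\end{lemma}
\proof Set $d=\dim W\ge2$. Except in the last case below, $W'$ will be a line
and $b=d$. All implied constants are absolute. For any line, the left-hand side
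of (\ref{simplebound}) is at most $\log|\Aut\,T|$. So we may discard finitely
many groups $T$, including the sporadic ones. We use the facts in Appendix
\ref{simplefacts}.

\medskip\noindent{\em Alternating groups.} Let $T=A_s$ with $s$ large. If
$d\ge2^{s^{2/3}-1}$, then $\log|\Aut\,T|\le s\log s\le\frac9{20}\beta^2$, and
any line will do. This covers the projective representations that are not
linear.

Otherwise $W$ is a constituent of the Specht module of a partition $\lambda$ of
$s$, of dimension $f\le2d<2^{s^{2/3}}$. Transposing $\lambda$ if necessary, we
assume that the first row is at least as long as the first column. Every hook
then has length at most $2\lambda_1$, so
\[
f\ge\frac{s!}{(2\lambda_1)^s}\ge\Big(\frac{s}{2e\lambda_1}\Big)^s.
\]
Since $f<2^s$, we get $\lambda_1>s/12$.

Set $t=s-\lambda_1\ge1$ and $v=\min(t,\lfloor\lambda_1/2\rfloor)$. Choose a
subdiagram of $\lambda$ that consists of the first row and $v$ more boxes. We
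count some of its standard tableaux, as in \cite{LSh04}. Put $1,\ldots,v$ at the
start of the first row, and put any $v$ of the other $\lambda_1$ numbers in the
lower rows, in a fixed standard pattern. By the branching rule,
\[
f\ge\binom{\lambda_1}{v}\ge\Big(\frac{\lambda_1}{v}\Big)^v\ge2^v.
\]
Hence $v<s^{2/3}$. For large $s$ this forces $v=t$, and then
$f\ge(s^{1/3}/12)^t\ge s^{t/4}$. The partition $\lambda$ is not self-conjugate,
so $W$ is the whole Specht module and $d=f$. It has a non-zero vector fixed by
$S_{s-t}$. The orbit of this vector has at most $s^t\le d^4$ elements, and
$|\Out\,T|=2$.

\medskip\noindent{\em Groups of Lie type and bounded rank.} Let $T$ be
exceptional, or classical with a natural module of dimension $m<12$. If $q$ is
the field parameter, then $d\ge(q-1)/2$ and $|\Aut\,T|\le q^{O(1)}$. Hence
$\log|\Aut\,T|=O(\beta)$.

\begin{table}
\begin{center}
\renewcommand{\arraystretch}{1.25}
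\begin{tabular}{|l|c|c|c|}
\hline
Group $T$, with $m\ge12$ & $d$ is at least & $\nu$ & $\kappa$ \\ \hline
$\mathrm{PSL}_m(q)$, $\mathrm{PSU}_m(q)$ & $q^{m-4}$ & $m^2/2$ & $1/(2\log q)$\\
$\mathrm{PSp}_m(q)$, $q$ odd & $q^{m/2-1}$ & $m^2/4$ & $1/\log q$\\
$\mathrm{PSp}_m(q)$, $q$ even & $q^{m-4}$ & $m^2/4$ & $1/(4\log q)$\\
$\mathrm{P}\Omega^{\varepsilon}_m(q)$ & $q^{m-4}$ & $m^2/4$ & $1/(4\log q)$\\
\hline
\end{tabular}
\end{center}
\caption{Estimates for the classical groups} \label{classical}
\end{table}

\medskip\noindent{\em Classical groups with $m\ge12$.} Let $U$ be a Sylow
subgroup for the defining characteristic. With $\nu$ from Table \ref{classical},
we have $[T:U]\le q^{\nu+2m}$ and $|\Out\,T|\le q^m$. The lower bounds for $d$
in the table give $m\log q=O(\beta)$. They also give
$m\log q\le\beta+4\log q$, or $m\log q\le2\beta+2\log q$ in the second row.
By squaring we obtain $\nu\log q\le\kappa\beta^2+O(\beta)$, with $\kappa$ from
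the table. So Lemma \ref{sylow} provides a line $\ell$ with
\[
\log\big(\,|\Out\,T|\;|T\cdot\ell|\,\big)\le(\nu+3m)\log q+\beta
\le\kappa\,\beta^2+O(\beta).
\]
As $1/(2\log3)<1/\log5<9/20$, this suffices unless $T$ is $\mathrm{PSL}_m(2)$,
$\mathrm{PSU}_m(2)$ or $\mathrm{PSp}_m(3)$.

\medskip\noindent{\em The three remaining series.} Here $|\Out\,T|\le6$, and $W$
is a linear representation of the group $S=\SL_m(2)$, $\SU_m(2)$ or $\Sp_m(3)$.
We use a partial covering, by the method that underlies the bounds of
\cite{LS74}. Below we choose a parabolic subgroup $P\subset S$ and an abelian
normal subgroup $Q$ of $P$ that is not central in $S$. Then $Q$ acts
non-trivially on $W$. Let $W'\neq0$ be the eigenspace of a non-trivial character
$\chi$ of $Q$, and let $b$ be the length of the $P$-orbit of $\chi$. Then
\[
\dim W'\le d/b,\qquad |T\cdot W'|\le[S:P]\;b.
\]
It remains to compare $[S:P]$ with $b$.
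\begin{itemize}
\item For $\SL_m(2)$, let $P$ be the stabilizer of a non-zero vector, and let
$Q\cong\FF_2^{m-1}$ be its unipotent radical. Then $b=2^{m-1}-1$, and
$[S:P]=2^m-1\le4b$.
\item For $\Sp_m(3)$ and $\SU_m(2)$, let $P$ be the stabilizer of a maximal
isotropic subspace, of dimension $r=\lfloor m/2\rfloor$. Let $Q$ be the center
of its unipotent radical.
\end{itemize}
In the last two cases, set $q'=3$ or $q'=4$, respectively. Then $P$ contains
$\SL_r(q')$. The characters of $Q$ are identified, compatibly with this group,
with the symmetric forms on $\FF_3^r$ or the Hermitian forms on $\FF_4^r$.

Let $h\neq0$ be the form of $\chi$, and choose $z$ with $h(z,z)\neq0$. For a
linear form $\phi$ with $\phi(z)=0$, the transvection $w\mapsto w+\phi(w)z$
transforms $h$ to a form $h_\phi$ with
\[
h_\phi(w,z)=h(w,z)+\phi(w)\,h(z,z).
\]
These forms are distinct, so $b\ge(q')^{r-1}$. For $\Sp_m(3)$ we get
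\[
\log\,[S:P]=\sum_{i=1}^r\log(3^i+1)\le\frac{r^2+3r}2\,\log3
\le\frac{\beta^2}{2\log3}+O(\beta).
\]
For $\SU_m(2)$ we get
\[
\log\,[S:P]\le\sum_{i=1}^r\log(2^{2i+1}+1)\le r^2+3r\le\frac{\beta^2}4+O(\beta).
\]
This proves (\ref{simplebound}) in all cases. \qed

\subsection{Darboux coverings for other Galois groups}

Set $c=c_0+3$, and define
\[
g(b)=2^{\frac9{20}(\log b)^2+c\log b}\qquad\mbox{for real }b\ge1.
\]
This function is increasing, with $g(b)\ge b$ and $g(b)\,g(b')\le g(bb')$. The
following lemma gives one step of the tower.

\begin{lemma} \label{step}
Let $G\subset\PGL(V)$ be finite, with $\dim V\ge2$. There are a number $b\ge2$
and a subspace $V'\neq0$ with $\dim V'\le\dim V/b$, such that one of the
following holds:
\begin{enumerate}
\item[(A)] $|G\cdot V'|\le g(b)$.
\item[(B)] $b=2^j$ and $|G\cdot V'|\le\sigma(j)$. Moreover, $V=W\otimes M$ with
$\dim W=2^j$, and a normal subgroup of $G$ acts as a Heisenberg group on $W$ and
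trivially on $M$.
\end{enumerate}
\end{lemma}
\proof If $G$ is reducible, complete reducibility gives an invariant subspace of
at most half the dimension, and we take $b=2$. If $G$ is irreducible but
imprimitive, it permutes $b\ge2$ direct summands transitively, and we take one
of them. Both cases fall under (A).

Suppose that $G$ is primitive, and let $N$ be a minimal normal subgroup. By
Appendix \ref{projective} we have $V=W\otimes M$, where $N$ acts faithfully and
irreducibly on $\PP(W)$, and trivially on $M$. The group $G$ acts on $\PP(W)$
through the normalizer $\Gamma$ of $N$ in $\PGL(W)$. We take $V'=W'\otimes M$
for a suitable $W'\subset W$. Then $|G\cdot V'|\le|\Gamma\cdot W'|$.

If $N$ is abelian, it is a Heisenberg group. We take a line $W'$ from Lemma
\ref{heis}, and $b=\dim W$. This gives (A) for odd $p$, and (B) for $p=2$.

Otherwise $N=T_1\times\ldots\times T_a$, with isomorphic non-abelian simple
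factors. Accordingly $W=W_1\otimes\ldots\otimes W_a$, and $\Gamma$ embeds in
$\Aut\,N$. Take $W_i'\subset W_i$ and $b_i\ge2$ from Lemma \ref{simple}. Set
\[
W'=W_1'\otimes\ldots\otimes W_a',\qquad b=b_1\cdots b_a,\qquad
\beta_i=\log b_i\ge1,\qquad \beta=\log b.
\]
Since $[\Gamma:N]\le a!\,\prod_i|\Out\,T_i|$, we have
\[
\log|\Gamma\cdot W'|\le\log a!+\tfrac9{20}\sum_i\beta_i^2+c_0\,\beta.
\]
Summing $\log i\le\frac9{10}(i-1)+1$ over $i\le a$ gives
$\log a!\le\frac9{20}a(a-1)+a$. Besides, $a\le\beta$ and
$a(a-1)+\sum_i\beta_i^2\le\beta^2$. Hence $|\Gamma\cdot W'|\le g(b)$, which is
(A). \qed

For large $n$, a single step of type (A) already loses against $\sigma(k)$.
\begin{lemma} \label{numeric}
Suppose that $k=\lfloor\log n\rfloor\ge21\,(40c+27)$. Let $j\ge0$ be an integer
and $B\ge2$ a real number, with $2^jB\le n$. Then
\[
\sigma(j)\,g(B)\le2^{-k/21}\,\sigma(k).
\]
\end{lemma}
\proof Set $i=k-j$. Then $1\le i\le k$ and $B<2^{i+1}$. We have
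\[
\log\frac{\sigma(k)}{\sigma(j)}\ge\sum_{r=j+1}^kr\ge\frac{ik}2,\qquad
\log g(B)\le\tfrac9{20}(i+1)^2+c\,(i+1)\le i\,\big(\tfrac9{20}(k+3)+2c\big).
\]
The difference is at least $i\,(k-27-40c)/20\ge k/21$. \qed

We fix $n_0$ so that the assumption on $k$ in this lemma holds for $n\ge n_0$.

\medskip\noindent{\bf Proof of the upper bounds and of Theorem \ref{gap}.}
Suppose that (\ref{ode}) has a non-zero Liouvillian solution. The identity
component $G^\circ$ of the Galois group then has a common eigenvector. Let $V_0$
be the full eigenspace of the corresponding character of $G^\circ$. Its images
under $G$ are eigenspaces of distinct characters, so their sum is direct. Hence
$a=|G\cdot V_0|$ satisfies $a\,\dim V_0\le n$. If $a\ge2$, we count the passage
to $V_0$ as a step of type (A), with $b=a$.

The stabilizer of $V_0$ acts on $\PP(V_0)$ through a finite group, because
$G^\circ$ acts by scalars. We apply Lemma \ref{step} to this group, pass to the
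stabilizer of the new subspace, and repeat until we reach a line $\ell$. Let $B$
be the product of the numbers $b$ over the steps of type (A). Let $2^j$ be their
product over the steps of type (B). Then $2^jB\le n$, and either $B=1$ or
$B\ge2$. By (\ref{stack}) and (\ref{sigmasize}),
\[
\delta(L)\le|G\cdot\ell|\le\sigma(j)\,g(B).
\]
If $B\ge2$, Lemma \ref{numeric} bounds this by $2^{-k/21}\sigma(k)$. If $B=1$,
it is at most $\sigma(k)$, since $j\le k$. Hence $I(n)\le\sigma(k)$ for
$n\ge n_0$. The same argument for a finite group, with $V_0=V$, proves Theorem
\ref{orbits}{\em(i)}.

Now assume $\delta(L)>2^{-k/21}\sigma(k)$. Then $B=1$. We must have $j=k$,
because $\sigma(k-1)<2^{-k}\sigma(k)$. If there were two or more steps of type
(B), we would have $\delta(L)\le\sigma(i)\,\sigma(k-i)$ for some $i$ with
$1\le i\le k/2$. But
\[
\frac{\sigma(i)\,\sigma(k-i)}{\sigma(k)}
=\prod_{r=1}^i\frac{2^r+1}{2^{k-i+r}+1}\le2^{1-k/2}\le2^{-k/21}.
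\]
So $a=1$, and there is exactly one step, of type (B) with $b=2^k$. The space
$V_0$ is invariant, so it defines a right factor of $L$ over $K$. We have
$V_0=W\otimes M$ with $\dim W=2^k$, and $\dim M=1$ since $n<2^{k+1}$. The image
of $G$ in $\PGL(V_0)$ thus has a normal Heisenberg subgroup. That subgroup is
conjugate to $H_k$ by Appendix \ref{projective}, which proves Theorem
\ref{gap}. \qed

\section{Computation of the shortest Clifford orbit} \label{clifford}

Here we prove Theorem \ref{orbits}{\em(ii)} and construct the extremal
equations. We assume $k\ge5$ and use the notation of \S\ref{extremal}. The
diagonal operators in $\Gamma_k$ already form a group of order about
$\sigma(k)/2.39$. We show that every orbit contains a line on which they act
almost freely, and we gain the missing factor from permutations of the
coordinates.

\subsection{Diagonal operators}

For a function $\theta:F\to\RR/\ZZ$, set
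$\Delta_a\theta(x)=\theta(x+a)-\theta(x)$. These operators commute, and
\begin{equation} \label{cocycle}
\Delta_{a+a'}=\Delta_a+\Delta_{a'}+\Delta_a\Delta_{a'}.
\end{equation}
We call $\theta$ {\em quadratic} if all its third differences vanish. These are
the non-classical polynomials of degree at most $2$ of \cite{TZ12}. Let
$\cD\subset\PGL(V_k)$ be the group of multiplications by $e^{2\pi i\theta}$ with
$\theta$ quadratic. The affine group $A=\mathrm{AGL}_k(2)$ acts on $V_k$ by
substitutions. It normalizes $H_k$ and $\cD$.

For $\Sigma\subset F$, let $\cQ(\Sigma)$ be the space of polynomial functions
$F\to\FF_2$ of degree at most $2$ that vanish on $\Sigma$.

\begin{lemma} \label{diagonal}
The group $\cD$ lies in $\Gamma_k$, and has order $2^{k(k+3)/2}$. If the support
$\Sigma$ of $\psi\in V_k$ has more than $2^{k-1}$ points, the stabilizer of the
line $\CC\psi$ in $\cD$ is isomorphic to $\cQ(\Sigma)$.
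\end{lemma}
\proof Let $\theta$ be quadratic. Then $\Delta_a\theta$ is a constant plus a
homomorphism $F\to\frac12\ZZ/\ZZ$. So multiplication by $e^{2\pi i\theta}$
conjugates $X_a$ to a scalar multiple of some $X_aZ_c$. It commutes with every
$Z_c$, and hence lies in $\Gamma_k$.

By (\ref{cocycle}), the constants $\Delta_a\Delta_b\theta$ define a symmetric
bilinear form with values in $\frac12\ZZ/\ZZ$. All $2^{k(k+1)/2}$ such forms
arise from sums of the functions $x_i/4$ and $x_ix_j/2$, where
$x_i\in\{0,1\}$. The form is zero exactly when $\theta$ is a constant plus one
of the $2^k$ homomorphisms. This gives the order of $\cD$.

An element of $\cD$ fixes $\CC\psi$ if and only if it is given by a $\theta$
that vanishes on $\Sigma$. The second differences of $2\theta$ are zero. So
$2\theta$ is a constant plus a homomorphism, and it vanishes on more than half
of $F$. Hence $2\theta=0$, which means that $\theta=q/2$ with
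$q\in\cQ(\Sigma)$. \qed

\subsection{Functions with large support}

The next proof uses the known fact that Clifford orbits are projective
$2$-designs; see \cite{GAE07}. We include the short computation.

\begin{lemma} \label{support}
Every $\Gamma_k$-orbit in $\PP(V_k)$ contains a line $\CC\psi$ such that the
support of $\psi$ has more than $2^{k-1}$ points.
\end{lemma}
\proof The group $\Gamma_k$ is represented by unitary operators, since the
Hermitian form preserved by (\ref{pauli}) is unique up to a scalar. The $4^k$
operators $X_aZ_c$ form an orthogonal basis of $\End(V_k)$. For a unit vector
$\psi$, Parseval's identity gives
\[
\sum_{a,c}\,|\langle\psi,X_aZ_c\psi\rangle|^2=2^k,\qquad
\sum_{c}\,|\langle\psi,Z_c\psi\rangle|^2=2^k\sum_x|\psi(x)|^4.
\]
We average over the orbit. The group $\Gamma_k$ is transitive on
$H_k\setminus\{1\}$, so each term of the first sum with $(a,c)\neq(0,0)$ has the
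mean value $(2^k-1)/(4^k-1)=1/(2^k+1)$. The second sum therefore has the mean
value $1+(2^k-1)/(2^k+1)<2$. Hence $\sum_x|\psi(x)|^4<2^{1-k}$ for some unit
vector in the orbit. The claim follows by the Cauchy--Schwarz inequality. \qed

Part {\em(i)} of the following lemma is a case of Wei's determination
\cite{Wei91} of the generalized weights of Reed--Muller codes.

\begin{lemma} \label{quadrics}
Suppose that $|\Sigma|>2^{k-1}$. Then:
\begin{enumerate}
\item[(i)] $\dim\cQ(\Sigma)\le k-1$.
\item[(ii)] The $A$-orbit of a non-zero $q\in\cQ(\Sigma)$ has at least
$2.42\cdot4^{k-1}$ elements.
\end{enumerate}
\end{lemma}
\proof A non-zero affine function vanishes on at most half of $F$. So all
non-zero elements of $\cQ(\Sigma)$ have degree exactly $2$.

Write them as combinations of square-free monomials, and use the graded
lexicographic order. Their leading monomials $x_ix_j$ are the edges of a graph
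on $k$ vertices, with $\dim\cQ(\Sigma)$ edges. A monomial that is divisible by
an edge agrees on $\Sigma$ with a combination of smaller monomials. Hence the
functions on $\Sigma$ are spanned by the monomials of the independent vertex
sets, and more than half of all vertex sets are independent. A graph with at
least $k$ edges has a cycle, so it contains a triangle or a path with three
edges. A triangle has $4$ independent sets out of $8$, and the path has $8$ out
of $16$. This proves {\em(i)}.

Let $2h\ge2$ be the rank of the alternating form of $q$. The translates of $q$
give at least $2^{2h}$ functions with this form. The group $\GL_k(2)$ is
transitive on the alternating forms of rank $2h$. Their number is
\[
{k\brack2h}_2\;2^{h(h-1)}\prod_{i=1}^h\,(2^{2i-1}-1)\;\ge\;2^{2h(k-2h)+2h(h-1)},
\]
where the first factor counts the subspaces of codimension $2h$; see
\cite[Chapter 15]{MS77}. If $h\ge2$, the orbit thus has at least
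$2^{2h(k-h)}\ge4^k$ elements. If $h=1$, it has at least
\[
\tfrac43\,(2^k-1)(2^{k-1}-1)\;\ge\;\tfrac83\cdot\tfrac{31}{32}\cdot\tfrac{15}{16}
\cdot4^{k-1}\;>\;2.42\cdot4^{k-1}
\]
elements, because $k\ge5$. \qed

\subsection{Computation of the orbit lengths}

\noindent{\bf Proof of Theorem \ref{orbits}{\em(ii)}.} Let $O$ be an orbit with
$|O|\le\sigma(k)$. By (\ref{sigmasize}) and Lemma \ref{diagonal} we have
$|O|<2.39\,|\cD|$. Choose $\CC\psi\in O$ as in Lemma \ref{support}. Let $\Sigma$
be the support of $\psi$, and set $e=\dim\cQ(\Sigma)$.

Suppose that $e\ge1$, and let $\iota$ be the number of images of $\Sigma$ under
$A$. Each image is the support of a $\cD$-orbit in $O$, of length $|\cD|/2^e$.
So $|O|\ge\iota\,|\cD|/2^e$. On the other hand, the spaces $\cQ(\Sigma')$ of
these images cover the $A$-orbit of any $q\in\cQ(\Sigma)$. By Lemma
\ref{quadrics} we get $\iota\,2^e\ge2.42\cdot4^{k-1}\ge2.42\cdot4^e$. Then
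$|O|\ge2.42\,|\cD|$, a contradiction.

Hence $e=0$, and $\cD$ acts freely on the orbit of $\CC\psi$ under the group
$\cD A$. That orbit consists of at most two $\cD$-orbits, which $A$ permutes
transitively. The group $A$ is perfect, so there is only one. Since $\cD$ does
not change $|\psi|$, this function is $A$-invariant and so constant. We may write
$\psi=e^{2\pi i\theta}$, where $\theta\circ\alpha-\theta$ is quadratic for every
$\alpha\in A$.

Taking translations for $\alpha$, we see that the fourth differences of $\theta$
vanish. So $t(a,b,c)=\Delta_a\Delta_b\Delta_c\theta$ is a constant function on
$F$. By (\ref{cocycle}) it is additive in each argument. Taking linear maps for
$\alpha$, we see that $t$ is invariant under $\GL_k(2)$.

Fix $a,b$, and let $E$ be their span. The pointwise stabilizer of $E$ is
transitive on $F\setminus E$, so $t(a,b,c)$ has the same value $\tau$ for all
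$c\notin E$. As $\dim F/E\ge2$, there are $c,c'$ such that $c$, $c'$ and $c+c'$
all lie outside $E$. Hence $\tau=2\tau$, so $\tau=0$. Since $F\setminus E$
generates $F$, we get $t=0$.

Thus $\theta$ is quadratic, and $O$ contains the line of constant functions.
That line is fixed by all $X_a$, so $O$ is the orbit of stabilizer lines. \qed

\medskip\noindent{\bf End of the proof of Theorem \ref{main}.} Let $n\ge32$ and
$k=\lfloor\log n\rfloor$. Let $V$ be the direct sum of $V_k$ and a space with a
basis $e_1,\ldots,e_{n-2^k}$. The finite group $\widetilde\Gamma_k$ acts on $V$,
fixing all $e_i$. Choose a non-zero $v\in V_k$. Let $u_i\in\GL(V)$ send $e_i$ to
$e_i+v$, and fix $V_k$ and the other $e_j$. Let $\Lambda$ be the group generated
by $\widetilde\Gamma_k$ and the $u_i$.

A line outside $V_k$ has an infinite orbit under some $u_i$. The orbits of the
lines in $V_k$ are their $\Gamma_k$-orbits. By Theorem \ref{orbits}{\em(ii)},
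the shortest $\Lambda$-orbit in $\PP(V)$ has length $\sigma(k)$.

There is a Fuchsian equation of order $n$ over $\CC(x)$ with the monodromy group
$\Lambda$; see Appendix \ref{galois}. Its Galois group is the Zariski closure of
$\Lambda$, which has the same finite orbits. So the equation has a non-zero
Liouvillian solution, and $\delta(L)=\sigma(k)$ by (\ref{delta}). If $n=2^k$,
then $\Lambda$ is finite and irreducible. Together with the upper bound from
\S\ref{coverings}, this proves the theorem. \qed

\section{Appendix} \label{appendix}

This section lists the background results in the form in which they are used
above.

\subsection{Differential Galois theory} \label{galois}

We refer to \cite{PS03}. Solutions of (\ref{ode}) are taken in a Picard--Vessiot
extension of $K$. They form a space $V$ of dimension $n$, and the Galois group
is an algebraic subgroup $G\subset\GL(V)$. Its invariant subspaces are the
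solution spaces of the right factors of $L$ over $K$.

An element of $G$ fixes $y'/y$ if and only if it fixes the line $\CC y$. So
$y'/y$ is algebraic exactly when this line has a finite orbit, and its degree
is then the length of the orbit. This gives (\ref{delta}). By \cite{Sin81}, such
a line exists if and only if there is a non-zero Liouvillian solution. A line
with a finite orbit is fixed by $G^\circ$.

Every finitely generated subgroup of $\GL_n(\CC)$ is the monodromy group of a
Fuchsian equation of order $n$ on $\PP^1$, if apparent singularities are
allowed. The Galois group over $\CC(x)$ of a Fuchsian equation is the Zariski
closure of its monodromy group. See \cite{TT79} and \cite[Chapter 5]{PS03}.

\subsection{Projective representations} \label{projective}

We refer to \cite{Isa76}. Let $G\subset\PGL(V)$ be finite and primitive, with a
normal subgroup $N\neq1$. By Clifford's theorem, $V$ is a multiple of one
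irreducible $\widetilde N$-module $W$. Thus $V=W\otimes M$, and $\widetilde N$
spans $\End(W)\otimes1$. Every element of $\widetilde G$ normalizes this
algebra. By the Skolem--Noether theorem it has the form $R\otimes R'$, and the
class of $R$ normalizes $N$ in $\PGL(W)$.

Suppose that $N\subset\PGL(W)$ is irreducible and is a direct product of
non-abelian simple groups $T_i$. If an element of $\PGL(W)$ centralizes a perfect
subgroup, then their lifts commute, because the commutator defines a character
of that subgroup. It follows that the groups $\widetilde T_i$ commute, so that
$W$ is a tensor product of irreducible projective representations of the $T_i$.
It also follows, by Schur's lemma, that $N$ has a trivial centralizer in
$\PGL(W)$.

A Heisenberg group $N\subset\PGL(W)$ with $\dim W=2^k$ is conjugate to $H_k$.
To see this, choose a symplectic basis of $N$, and lift its elements to
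involutions $X_1,\ldots,X_k,Z_1,\ldots,Z_k$. After changing signs, the $Z_i$
have a common fixed vector. Its images under the products of the $X_i$ form a
basis in which the operators have the form (\ref{pauli}).

\subsection{Finite simple groups} \label{simplefacts}

By the classification, a non-abelian finite simple group is alternating, of Lie
type, or one of finitely many others. The orders, outer automorphism groups and
Schur multipliers are listed in \cite[\S5.1]{KL90}. In particular, the universal
central extensions of $\mathrm{PSL}_m(2)$, $\mathrm{PSU}_m(2)$,
$\mathrm{PSp}_m(3)$ with $m\ge12$ are $\SL_m(2)$, $\SU_m(2)$, $\Sp_m(3)$. The
bounds $[T:U]\le q^{\nu+2m}$ and $|\Out\,T|\le q^m$ are read off from the same
tables.

Landazuri and Seitz \cite{LS74} bounded from below the dimension $d$ of a
non-trivial complex projective representation of a simple group of Lie type; see
also \cite[\S5.3]{KL90}. We use two weak consequences. Apart from finitely many
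groups, $d\ge(q-1)/2$. For the classical groups with $m\ge12$, the bounds in
Table \ref{classical} hold.

For $s\ge8$, a projective representation of $A_s$ that does not come from a
linear one has dimension at least $2^{\lfloor s/4\rfloor}$; this is a weak form
of a result of Schur \cite{Sch11}. For the linear representations we refer to
\cite{JK81}. The dimension of the Specht module of $\lambda$ is the number of
standard tableaux, and it equals $s!$ divided by the product of the hook lengths.
The module has a non-zero vector fixed by the Young subgroup of $\lambda$. Its
restriction to $A_s$ does not change under transposition of $\lambda$. The
restriction is irreducible unless $\lambda$ is self-conjugate, in which case it
is a sum of two constituents of equal dimension. Every irreducible
representation of $A_s$ occurs in this way.

\end{document}
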